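# Optimal Configurations for Unconstrained Polarization on Spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of placing $N$ sources anywhere in $\mathbb R^d$ so that the minimum of their potential over the unit sphere is as large as possible. Hardin, Petrache, and Saff conjectured that for $N=d+1$ a concentric regular simplex is optimal. We prove this in every dimension, with uniqueness, for the Riesz kernels and for all nonconstant completely monotone functions of the squared distance. The same configurations solve the $(d+1)$-point polarization problem for the unit ball, and for Riesz kernels we determine their radius. We also prove the corresponding conjecture on regular $N$-gons and the unit circle for every Riesz exponent $s>1$ and all sufficiently large $N$.

## 1. Introduction

Let $d\ge2$, and let $\omega_N=\{y_1,\dots,y_N\}$ be a list of $N$ points of $\mathbb R^d$, repetitions being allowed. For a compact set $A\subset\mathbb R^d$ and a continuous function $f:[0,\infty)\to(-\infty,\infty]$, the *unconstrained polarization quantities* are
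$$
P_f(\omega_N,A):=\min_{x\in A}\sum_{j=1}^N f(|x-y_j|^2),\qquad 
\mathcal P_f^*(A,N):=\sup_{\omega_N\subset\mathbb R^d}P_f(\omega_N,A). \tag{1.1}
$$
For the Riesz kernel $f(u)=u^{-s/2}$, $s>0$, we write $P_s$ and $\mathcal P_s^*$. In the older *constrained* problem the sources $y_j$ must belong to $A$. We are concerned with the unit sphere $\mathbb S^{d-1}$ and the closed unit ball $\mathbb B^d$ of $\mathbb R^d$.

Two infinite families of solutions of the constrained problem are relevant here. Part (a) below is due to Hardin, Kendall, and Saff [HKS-13], following work of Stolarsky [St-75], Nikolov and Rafailov [NR-11], and Ambrus, Ball, and Erdélyi [ABE-13]. Part (b) is due to Borodachov [B-22], the case $d=3$ having been treated by Su [Su-15].

**Theorem 1.1.** *Let $s>0$.*

(a) *Equally spaced points maximize $P_s(\omega_N,\mathbb S^1)$ among all $\omega_N\subset\mathbb S^1$.*

(b) *The vertices of a regular simplex maximize $P_s(\omega_{d+1},\mathbb S^{d-1})$ among all $\omega_{d+1}\subset\mathbb S^{d-1}$.*

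The unconstrained problem was introduced by Hardin, Petrache, and Saff [HPS-22]. They showed that it degenerates in the following cases.

**Theorem 1.2** ([HPS-22, Section 2]). *Let $s>0$. If $N\le d$ or $s\le d-2$, then the only configuration attaining $\mathcal P_s^*(\mathbb S^{d-1},N)$ has all its points at the origin.*

In the remaining cases the sources may lie at different distances from the center, and these distances are additional unknowns. The following conjectures are made in [HPS-22].

**Conjecture A.** *For $N=d+1$, the unconstrained problem for $\mathbb S^{d-1}$ is solved by a regular simplex inscribed in a smaller concentric sphere.*

**Conjecture B.** *For $s>0$, the quantity $\mathcal P_s^*(\mathbb S^1,N)$ is attained by a regular $N$-gon centered at the origin.*

In Section 2 we state a majorization theorem for the distances from a suitable point of the sphere to $d+1$ arbitrary sources. It yields Conjecture A for a class of kernels containing the Riesz, logarithmic, and Gaussian kernels. In Section 3 we specialize to Riesz kernels and give the optimal radius for the sphere and the ball.

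Section 4 concerns the circle. The results of Section 3 contain Conjecture B for $N=3$ and all $s>0$. By a different method we prove it for every $s>1$ and $N\ge N_0(s)$. We do not settle the other cases of Conjecture B with $N\geq4$.

The results of Sections 2 and 3 are proved in Section 5.

## 2. Unconstrained polarization via majorization

By a *centered regular simplex of radius* $r\ge0$ we mean a list $\{rv_1,\dots,rv_{d+1}\}$, where the $v_j$ are unit vectors with $\langle v_i,v_j\rangle=-1/d$ for $i\ne j$. The squared distances from $-v_1$ to its points are
$$
a(r):=1+r^2-\frac{2r}{d}\quad(d\text{ times}),\qquad b(r):=(1+r)^2\quad(\text{once}). \tag{2.1}
$$
Their sum is $(d+1)(1+r^2)$. Our first result says that every configuration admits a point of the sphere that is at least as remote, for some value of $r$.

**Theorem 2.1.** *For any $y_1,\dots,y_{d+1}\in\mathbb R^d$ there exist $x\in\mathbb S^{d-1}$ and $r\in[0,1/d]$ such that*
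$$
\min_j|x-y_j|^2\ge a(r)\qquad\text{and}\qquad\sum_{j=1}^{d+1}|x-y_j|^2\ge(d+1)(1+r^2). \tag{2.2}
$$
*Unless the $y_j$ form a centered regular simplex of radius at most $1/d$, we can choose $x$ and $r$ so that the second inequality is strict.*

Since Theorem 2.1 involves no kernel, the same point $x$ serves for all convex non-increasing kernels. Put
$$
\Phi_f(r):=d\,f(a(r))+f(b(r)). \tag{2.3}
$$

**Theorem 2.2.** *Let $f:[0,\infty)\to(-\infty,\infty]$ be continuous and non-increasing, and finite and convex on $(0,\infty)$. Let $A$ be a compact set with $\mathbb S^{d-1}\subset A\subset\mathbb B^d$. Then*
$$
\mathcal P_f^*(A,d+1)\le\max_{0\le r\le1/d}\Phi_f(r). \tag{2.4}
$$
*If $f$ has a concave derivative on $(0,\infty)$, then equality holds, and every centered regular simplex whose radius attains the maximum in (2.4) is optimal. If, moreover, $f$ is strictly decreasing, there are no other optimal configurations.*

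All these hypotheses hold for $f(u)=-\log u$ and for every nonconstant completely monotone $f$, such as $u^{-s/2}$ and $e^{-\alpha u}$ with $s,\alpha>0$.

The constrained theorem of [B-22] is proved for non-increasing convex kernels on $[0,4]$ whose derivative is concave or convex. On the whole half-line the second alternative adds nothing, because a non-decreasing convex function that is bounded above is constant.

## 3. Riesz polarization of $d+1$ points for the sphere and the ball

For Riesz kernels the maximum in (2.4) is attained at a single radius.

**Theorem 3.1.** *Let $s>d-2$. The equation*
$$
w^{2/(s+2)}=1-\frac{2(1-w)(d+w)}{d(d+1)} \tag{3.1}
$$
*has exactly one solution $w_s$ in $(0,1)$. Put $r_s:=(1-w_s)/(d+w_s)$. Then*
$$
\mathcal P_s^*(\mathbb S^{d-1},d+1)=\mathcal P_s^*(\mathbb B^d,d+1)
=d\Big(1+r_s^2-\frac{2r_s}{d}\Big)^{-s/2}+(1+r_s)^{-s}. \tag{3.2}
$$
*For both sets, the optimal configurations are exactly the centered regular simplices of radius $r_s$.*

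Together with Theorem 1.2, this solves the $(d+1)$-point problem for the sphere for every $s>0$.

**Remark 1.** The optimal simplices lie in $\mathbb B^d$. Hence (3.2) is also the value of the constrained $(d+1)$-point polarization problem for the ball, and the extremal configurations are the same.

**Remark 2.** The proof shows that $r_s$ increases from $0$ to $1/d$ as $s$ runs through $(d-2,\infty)$. The sources therefore stay far from the sphere. For $d=3$ and $s=2$, for example, $r_s\approx0.141$ and the value (3.2) is approximately $4.008$. The inscribed regular tetrahedron gives only $5/2$.

## 4. Unconstrained polarization on the unit circle

In this section $d=2$. We set $\tau:=2\pi/N$ and
$$
K_r(\theta):=(1+r^2-2r\cos\theta)^{-s/2},\qquad 
V_N(r):=\sum_{k=0}^{N-1}K_r\big((k+\tfrac12)\tau\big).
$$

**Theorem 4.1.** *For every $s>1$ there is an $N_0(s)$ such that the following holds for $N\ge N_0(s)$. The function $V_N$ has a unique maximum point $r_*$ in $[0,1]$, with $0<1-r_*=O(N^{-2})$, and*
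$$
\mathcal P_s^*(\mathbb S^1,N)=V_N(r_*).
$$
*The optimal configurations are exactly the regular $N$-gons of radius $r_*$ centered at the origin.*

We need three lemmas. The first is known (see [St-75] and [NR-13]), and we include a short proof.

**Lemma 4.2.** *If $\omega_N$ is a regular $N$-gon of radius $r\in[0,1]$ centered at the origin, then $P_s(\omega_N,\mathbb S^1)=V_N(r)$.*

*Proof.* Let $g(t):=(1+r^2-2rt)^{-s/2}$. After a rotation, the potential at $e^{ix}$ is $\sum_k g(t_k)$, where the numbers $t_k=\cos(x-k\tau)$ are the roots of $T_N(t)=\gamma$. Here $T_N$ is the Chebyshev polynomial and $\gamma=\cos Nx$. For $|\gamma|<1$, the derivative of the potential with respect to $\gamma$ is $\sum_k g'(t_k)/T_N'(t_k)$. This is $2^{1-N}$ times a divided difference of $g'$ of order $N-1$, so it is nonnegative because $g^{(N)}\ge0$. Thus the minimum occurs at $\gamma=-1$. $\square$

The second lemma is a version of the sandwich property for sums of translates of Farkas, Nagy, and Révész [FNR-18]. We prove the form that we need.

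**Lemma 4.3.** *Let $k_1,\dots,k_N:\mathbb R\to(-\infty,\infty]$ be continuous, $2\pi$-periodic, infinite at $0$, and finite and convex on $(0,2\pi)$. Suppose that $\theta$ maximizes*
$$
m(\theta):=\min_x\sum_{j=1}^Nk_j(x-\theta_j)
$$
*over $\mathbb R^N$, and that $\theta_1\le\dots\le\theta_N\le\theta_1+2\pi$. Suppose also that*
$$
\theta_1'<x_1'<\theta_2'<\dots<\theta_N'<x_N'<\theta_1'+2\pi,\qquad 
\sum_{j=1}^Nk_j(x_i'-\theta_j')\le\Lambda\quad(1\le i\le N).
$$
*Then $m(\theta)\le\Lambda$. If equality holds and each $k_j$ is strictly convex near the points $x_i'-\theta_j'$, then $\theta_j-\theta_j'$ does not depend on $j$.*

*Proof.* Write $F(\theta,x):=\sum_jk_j(x-\theta_j)$ and $\theta^\varepsilon:=\theta+\varepsilon(\theta-\theta')$. Choose $x_\varepsilon\in[\theta_1,\theta_1+2\pi]$ with
$$
F(\theta^\varepsilon,x_\varepsilon)=m(\theta^\varepsilon)\le m(\theta).
$$
Along a sequence $\varepsilon\downarrow0$ we have $x_\varepsilon\to x_0$, where $F(\theta,x_0)<\infty$. Hence $\theta_i<x_0<\theta_{i+1}$ for some $i$, with $\theta_{N+1}:=\theta_1+2\pi$.

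For small $\varepsilon$ in this sequence, the numbers $x_\varepsilon-\theta_j^\varepsilon$ and $x_i'-\theta_j'$ both lie in $(0,2\pi)$ if $j\le i$, and both lie in $(-2\pi,0)$ if $j>i$. Since $\theta=(\theta^\varepsilon+\varepsilon\theta')/(1+\varepsilon)$, convexity gives
$$
m(\theta)\le F\Big(\theta,\frac{x_\varepsilon+\varepsilon x_i'}{1+\varepsilon}\Big)
\le\frac{F(\theta^\varepsilon,x_\varepsilon)+\varepsilon F(\theta',x_i')}{1+\varepsilon}
\le\frac{m(\theta)+\varepsilon\Lambda}{1+\varepsilon}.
$$
So $m(\theta)\le\Lambda$. In the case of equality, strict convexity forces $x_\varepsilon-\theta_j^\varepsilon=x_i'-\theta_j'$, that is, $(1+\varepsilon)(\theta_j-\theta_j')=x_\varepsilon-x_i'$ for all $j$. $\square$

For the rest of this section fix $s>1$, and put
$$
\eta:=\min\{1,(s-1)/2\},\qquad \sigma:=s-\eta>1.
$$
The letter $C$ and all implied constants depend only on $s$. We take $c\in(0,1/20]$ sufficiently small in terms of $s$, and then $N$ sufficiently large in terms of $s$ and $c$. In particular, $\tau\le c$.

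We use the rescaled kernels
$$
\kappa_h(u):=\tau^sK_{1-\tau h}(\tau u)\quad(0\le h\le c),\qquad
\kappa^\#(u):=\tau^s\max_{0\le r\le1-\tau c}K_r(\tau u).
$$
The single kernel $\kappa^\#$ will replace all sources at distance more than $\tau c$ from the circle. Each of these kernels is even and $N$-periodic. For any of them, let
$$
v(\kappa):=\sum_{k=0}^{N-1}\kappa(k+\tfrac12).
$$

**Lemma 4.4.** *On $[1/8,N-1/8]$ the kernels $\kappa_h$ are strictly convex and $\kappa^\#$ is convex. The function $h\mapsto v(\kappa_h)$ has a unique maximum point $h_*$ in $[0,c]$, and $0<h_*\le C\tau$.*

*Write $\kappa_*:=\kappa_{h_*}$ and $v_*:=v(\kappa_*)$, and set $\delta(\kappa_h):=|h-h_*|$ and $\delta(\kappa^\#):=c$. Then, for each of these kernels $\kappa$ and for $1/4\le u\le3N/4$,*
$$
u|\kappa_*'(u)|+u^2|\kappa_*''(u)|\le Cu^{-s}, \tag{4.1}
$$
$$
|(\kappa-\kappa_*)(u)|+u|(\kappa-\kappa_*)'(u)|\le Cc\,\delta(\kappa)\,u^{-\sigma}, \tag{4.2}
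$$
$$
v(\kappa)\le v_*-\delta(\kappa)^2/4. \tag{4.3}
$$

*Proof.* We have
$$
(\log K_r)''(\theta)=\frac{sr\,\big(2r-(1+r^2)\cos\theta\big)}{(1+r^2-2r\cos\theta)^2},
$$
which is positive when $r>0$ and $1-\cos\theta>(1-r)^2$. On $[\tau/8,2\pi-\tau/8]$ we have $1-\cos\theta\ge\tau^2/(32\pi^2)>c^2\tau^2$. This proves the strict convexity of $\kappa_h$.

Let $r_1:=1-\tau c$, and let $t^\#(\theta)$ be the squared distance from $e^{i\theta}$ to the segment $[0,r_1]$. Then $\max_{r\le r_1}K_r=(t^\#)^{-s/2}$ is continuously differentiable. It equals $K_{r_1}$ where $\cos\theta\ge r_1$, equals $|\sin\theta|^{-s}$ where $0\le\cos\theta\le r_1$, and equals $1$ where $\cos\theta\le0$. Hence it is convex on the same interval.

Next write $\kappa_h=q^{-s/2}$, where
$$
q=h^2+(1-\tau h)S^2,\qquad S=\frac2\tau\sin\frac{\tau u}2 .
$$
For $1/4\le u\le3N/4$ we have $q\asymp u^2$, $\partial_uq=O(u)$, and $\partial_u^2q=O(1)$. Moreover,
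$$
\partial_hq=2h-\tau S^2=O(cu^2),\qquad \partial_u\partial_hq=O(cu),\qquad\partial_h^2q=2.
$$
These bounds give (4.1) for every $\kappa_h$, as well as
$$
|\partial_h\kappa_h|+u|\partial_u\partial_h\kappa_h|\le Ccu^{-s},\qquad
\partial_h^2\kappa_h=-s\,q^{-s/2-1}+O(c^2u^{-s}). \tag{4.4}
$$
By symmetry, only arguments $u\le N/2$ are needed to estimate $v$. Since $q<1$ at $u=1/2$, it follows that
$$
\partial_h^2v(\kappa_h)\le-2+Cc^2\le-1 .
$$
At $h=0$ we have $\partial_hv(\kappa_h)=\frac s2\tau v(\kappa_0)\in(0,C\tau]$. This proves the assertions about $h_*$, and also
$$
v(\kappa_h)\le v_*-(h-h_*)^2/2. \tag{4.5}
$$
Now (4.2) and (4.3) for $\kappa=\kappa_h$ follow from (4.4) and (4.5).

It remains to treat $\kappa^\#$. Put $t_1(\theta):=|e^{i\theta}-r_1|^2$. In the three ranges above, $t_1-t^\#$ equals $0$, $(r_1-\cos\theta)^2$, and $r_1^2-2r_1\cos\theta$, respectively. Thus, for $\tau/4\le\theta\le3\pi/2$,
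$$
t_1\asymp t^\#\asymp\theta^2,\qquad t_1'=O(\theta),\qquad t_1-t^\#=O(\theta^4),\qquad(t_1-t^\#)'=O(\theta^3).
$$
Consequently
$$
|(\kappa^\#-\kappa_c)(u)|+u|(\kappa^\#-\kappa_c)'(u)|\le C(\tau u)^2u^{-s}\le C\tau^\eta u^{-\sigma}.
$$
For large $N$ this gives (4.2) for $\kappa^\#$. Together with (4.5) it also gives
$$
v(\kappa^\#)\le v_*-(c-h_*)^2/2+C\tau^\eta\le v_*-c^2/4. \qquad\square
$$

**Proof of Theorem 4.1.** Let $r_*:=1-\tau h_*$, so that $v_*=\tau^sV_N(r_*)$. By Lemma 4.2, it suffices to show that
$$
\tau^sP_s(\omega_N,\mathbb S^1)\le v_* \tag{4.6}
$$
for every $\omega_N$, with equality only for centered regular $N$-gons of radius $r_*$. Projecting a source outside the closed disk radially onto $\mathbb S^1$ strictly increases $P_s$. We may therefore assume that $\omega_N\subset\mathbb B^2$.

*Step 1: Convex majorants.* To the source $y_j$ assign the kernel $\kappa^{(j)}:=\kappa_h$ if $h:=(1-|y_j|)/\tau\le c$, and $\kappa^{(j)}:=\kappa^\#$ otherwise. Put $\delta_j:=\delta(\kappa^{(j)})\in[0,c]$.

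Restrict $\kappa^{(j)}(\theta/\tau)$ to $[\tau/8,2\pi-\tau/8]$, and extend it to $(0,2\pi)$ by its tangent lines at the endpoints. Then add a large multiple of
$$
\big(\theta^{-s}-(\tau/4)^{-s}\big)_++\big((2\pi-\theta)^{-s}-(\tau/4)^{-s}\big)_+ .
$$
Since $K_r(\theta)\le|\sin\theta|^{-s}$, we obtain in this way a kernel $k_j$ as in Lemma 4.3 such that $k_j\ge\tau^sK_{|y_j|}$ everywhere and $k_j(\theta)=\kappa^{(j)}(\theta/\tau)$ on $[\tau/4,2\pi-\tau/4]$.

The function $m$ of Lemma 4.3 is periodic and upper semicontinuous, so it has a maximum point $\theta$, and
$$
\tau^sP_s(\omega_N,\mathbb S^1)\le m(\theta). \tag{4.7}
$$
We relabel the kernels so that $\theta_1\le\dots\le\theta_N\le\theta_1+2\pi$. Indices are taken modulo $N$ from now on, and $\|\cdot\|_p$ is the $\ell^p$ norm over one period.

*Step 2: A comparison configuration.* Let
$$
E:=\Big\{e\in\mathbb R^N:\ \sum_ie_i=0,\ \|e\|_\infty\le c\Big\}.
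$$
For $e\in E$, choose points $\theta_j'$ with consecutive gaps $\theta_{i+1}'-\theta_i'=\tau(1+e_i)$, and let $x_i'$ be the midpoint of the $i$-th gap.

As seen from $x_i'$, the $N$ sources are $j=i+1+k$ with $0\le k<\lceil N/2\rceil$ (sign $+$), and $j=i-k$ with $0\le k<\lfloor N/2\rfloor$ (sign $-$). The corresponding arc lengths are $\tau(k+\frac12)(1+\bar e_{i,k}^\pm)$, where
$$
\bar e_{i,k}^{\pm}:=\frac1{k+1/2}\Big(\frac{e_i}2+\sum_{l=1}^ke_{i\pm l}\Big).
$$
They all lie in $[3\tau/8,5\pi/4]$. For fixed $k$ and fixed sign, the sequence $\bar e^\pm_{\cdot,k}$ is an average of shifts of $e$, so its $\ell^p$ norms do not exceed those of $e$.

Put $b_k:=-\kappa_*'(k+\frac12)$ for $0\le k<\lfloor N/2\rfloor$, and $b_k:=0$ for larger $k$. Let
$$
L_l:=\sum_{k\ge|l|}b_k,\qquad l\in\mathbb Z.
$$
Since $\kappa_*'(N/2)=0$, Taylor's formula gives
$$
\sum_jk_j(x_i'-\theta_j')=v_*-(L*e)_i+D_i+Q_i(e),\qquad 
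D_i:=\sum_{\pm,k}(\kappa^{(j)}-\kappa_*)(k+\tfrac12). \tag{4.8}
$$
Here $j$ is determined by $(i,\pm,k)$ as above, and the remainder $Q$ is continuous on $E$. By (4.1) and (4.2),
$$
|D_i|\le Cc\sum_{\pm,k}\frac{\delta_j}{(k+1)^{\sigma}},\qquad
|Q_i(e)|\le C\sum_{\pm,k}\frac{|\bar e_{i,k}^\pm|^2+c\,\delta_j|\bar e_{i,k}^\pm|}{(k+1)^{\sigma}}.
$$
As $\sigma>1$, we obtain, for $p=2$ and $p=\infty$,
$$
\|D\|_p\le Cc\|\delta\|_p,\qquad\|Q(e)\|_p\le Cc\|e\|_p, \tag{4.9}
$$
and also
$$
\|Q(e)\|_1\le C\big(\|e\|_2^2+c\|\delta\|_2\|e\|_2\big). \tag{4.10}
$$
Finally, (4.3) gives
$$
\sum_iD_i=\sum_j\big(v(\kappa^{(j)})-v_*\big)\le-\tfrac14\|\delta\|_2^2. \tag{4.11}
$$

*Step 3: Equalizing the values (4.8).* As $N\to\infty$ we have $b_k\to b_k^\infty:=s(k+\frac12)^{-s-1}$. By (4.1) and dominated convergence, $L$ converges in $\ell^1(\mathbb Z)$ to the sequence $L_l^\infty:=\sum_{k\ge|l|}b_k^\infty$. Summing by parts twice gives
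$$
\sum_{l\in\mathbb Z}L_l^\infty e^{il\xi}=\sum_{l\ge0}(l+1)(b_l^\infty-b_{l+1}^\infty)\mathcal F_l(\xi)\ge b_0^\infty-b_1^\infty>0,
$$
where the $\mathcal F_l\ge0$ are the Fejér kernels and $\mathcal F_0=1$. Wiener's lemma states that an $\ell^1$ sequence with nowhere vanishing Fourier series has a convolution inverse in $\ell^1$. So $L^\infty$ is invertible. Hence, for large $N$, the sequence $L$ has a convolution inverse $M$ with $\|M\|_{\ell^1(\mathbb Z)}\le C$.

Let $\Pi$ denote subtraction of the mean from an $N$-periodic sequence. By (4.9), the continuous map
$$
e\mapsto M*\Pi\big(D+Q(e)\big)
$$
takes $E$ to sequences of mean zero and supremum norm at most $Cc^2\le c$. By Brouwer's theorem it has a fixed point $e\in E$. For this $e$, all $N$ values in (4.8) are equal to
$$
\Lambda:=v_*+\frac1N\sum_i\big(D_i+Q_i(e)\big).
$$
By (4.9), $\|e\|_2\le Cc\|\delta\|_2+Cc\|e\|_2$, and so $\|e\|_2\le Cc\|\delta\|_2$ for small $c$. Now (4.10) and (4.11) yield
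$$
\Lambda\le v_*-\frac1N\Big(\frac14-Cc^2\Big)\|\delta\|_2^2\le v_*-\frac{\|\delta\|_2^2}{8N}.
$$
Together with Lemma 4.3 and (4.7), this proves (4.6).

*Step 4: Equality.* If equality holds in (4.6), then $\delta=0$, so every source has modulus $r_*$. By (4.7), the vector of arguments of the sources is itself a maximum point of $m$. Apply Lemma 4.3 to this vector, with $e=0$ and $\Lambda=v_*$. Since $\kappa_*$ is strictly convex on $[1/8,N-1/8]$, the arguments are equally spaced. $\square$

## 5. Proofs of Theorems 2.1, 2.2, and 3.1

**Proof of Theorem 2.1.** As in the constrained problem [B-22], we look for $x$ beyond a facet of the simplex, using the barycentric coordinates of the origin. Here, however, each facet is tested with its own value of $r$.

If the $y_j$ form a centered regular simplex of radius $r\le1/d$, then (2.2) holds by (2.1). Assume from now on that they do not. In particular, they are not all zero. We must prove (2.2) with the second inequality strict.

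Put
$$
\beta:=1/d,\qquad \mu(r):=1-a(r)=2\beta r-r^2,
$$
and introduce the affine functions
$$
z_j(x):=|y_j|^2-2\langle x,y_j\rangle,\qquad x\in\mathbb R^d .
$$
On the unit sphere, $z_j(x)=|x-y_j|^2-1$. Call a point $x\in\mathbb R^d$ *admissible* if, for some $r\in[0,\beta]$,
$$
\min_jz_j(x)\ge-\mu(r)\qquad\text{and}\qquad\sum_jz_j(x)\ge(d+1)r^2. \tag{5.1}
$$

*Step 1: It suffices to find an admissible $x$ with $|x|>1$.* Given such a point, let $t:=1/|x|<1$. Then $z_j(tx)=tz_j(x)+(1-t)|y_j|^2$. Therefore
$$
\min_jz_j(tx)\ge-t\mu(r)\ge-\mu(tr),\qquad\sum_jz_j(tx)>t(d+1)r^2\ge(d+1)(tr)^2.
$$
So the unit vector $tx$ and the radius $tr$ have the required properties.

If the origin is not an interior point of the convex hull of the $y_j$, there is an $x$ with $|x|=2$ and $\langle x,y_j\rangle\le0$ for all $j$. This point is admissible with $r=0$.

We may thus assume that the $y_j$ are the vertices of a nondegenerate simplex containing the origin in its interior. Write
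$$
\sum_jp_jy_j=0,\qquad\sum_jp_j=1,\qquad p_j>0,
$$
and put
$$
\rho_j:=|y_j|>0,\qquad R:=\Big(\sum_jp_j\rho_j^2\Big)^{1/2}.
$$
The map $x\mapsto(z_j(x))_j$ is then an affine bijection of $\mathbb R^d$ onto the hyperplane $\{z\in\mathbb R^{d+1}:\sum_jp_jz_j=R^2\}$.

*Step 2: One candidate for each facet.* Let $\bar\mu(\rho):=\mu(\min\{\rho,\beta\})$. For each $j$ there is a unique $x_j\in\mathbb R^d$ with
$$
z_i(x_j)=-\bar\mu(\rho_j)\quad(i\ne j),\qquad 
z_j(x_j)=-\bar\mu(\rho_j)+\frac{R^2+\bar\mu(\rho_j)}{p_j}. \tag{5.2}
$$
Define
$$
W(\rho):=\frac{R^2+\bar\mu(\rho)}{\rho^2+2\rho+\bar\mu(\rho)},\qquad\rho>0.
$$
Suppose that $p_j\le W(\rho_j)$. Then $z_j(x_j)\ge\rho_j^2+2\rho_j$, that is,
$$
-\langle x_j,y_j\rangle\ge\rho_j . \tag{5.3}
$$
With $r:=\min\{\rho_j,\beta\}$, we have $\min_iz_i(x_j)=-\mu(r)$ and
$$
\sum_iz_i(x_j)\ge-d\mu(r)+r^2+2r=(d+1)r^2.
$$
Hence $x_j$ is admissible. If $p_j<W(\rho_j)$, then (5.3) is strict, so $|x_j|>1$ and we are done. We may therefore assume that
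$$
p_j\ge W(\rho_j)\qquad\text{for all }j. \tag{5.4}
$$

*Step 3: A weighted average.* Define
$$
\lambda(\rho):=\begin{cases}1+\dfrac{\rho^2-R^2}{2\beta R},&R\le\beta,\\[3mm] \dfrac{\rho^2+\beta^2}{R^2+\beta^2},&R\ge\beta.\end{cases}
$$
The two formulas agree when $R=\beta$. In both cases $\lambda>0$ and $\sum_jp_j\lambda(\rho_j)=1$. We claim that
$$
(d+1)\lambda(\rho)W(\rho)\ge1\quad(\rho>0),\qquad\text{with equality only if }\rho=\min\{R,\beta\}. \tag{5.5}
$$

First let $\rho>\beta$. Then $\bar\mu(\rho)=\beta^2$ and $2\rho<d(\rho^2+\beta^2)$, so
$$
(d+1)W(\rho)>\frac{R^2+\beta^2}{\rho^2+\beta^2}.
$$
On the other hand, $\lambda(\rho)\ge(\rho^2+\beta^2)/(R^2+\beta^2)$. For $R\ge\beta$ this is an equality, and for $R\le\beta$ it follows from $\rho>R$ and $2\beta R\le R^2+\beta^2$. Thus the inequality in (5.5) is strict.

Now let $\rho\le\beta$. Then $\rho^2+2\rho+\mu(\rho)=2(d+1)\beta\rho$, and so
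$$
(d+1)W(\rho)=\frac{R^2+\mu(\rho)}{2\beta\rho}=1-\frac{\rho^2-R^2}{2\beta\rho}.
$$
If $R\le\beta$, multiplying out gives
$$
(d+1)\lambda(\rho)W(\rho)-1=\frac{(\rho+R)(\rho-R)^2(2\beta-\rho-R)}{4\beta^2R\rho}.
$$
This is nonnegative and vanishes only for $\rho=R$. If $R\ge\beta$, then
$$
(d+1)\lambda(\rho)W(\rho)=\frac{\rho^2+\beta^2}{2\beta\rho}\cdot\frac{R^2+\mu(\rho)}{R^2+\beta^2}.
$$
This expression is non-decreasing in $R$, because $\mu(\rho)\le\beta^2$. The claim therefore follows from the case $R=\beta$, and (5.5) is proved.

*Step 4: Conclusion.* By (5.4) and (5.5),
$$
1=\sum_jp_j\lambda(\rho_j)\ge\sum_jW(\rho_j)\lambda(\rho_j)\ge1.
$$
Equality holds throughout. Hence all the $\rho_j$ are equal to $\min\{R,\beta\}$, which forces $\rho_j=R\le\beta$. Also $p_j=W(\rho_j)$ for every $j$. By Step 2, every $x_j$ is admissible and satisfies (5.3).

If $|x_j|\le1$ for all $j$, then (5.3) gives $x_j=-y_j/R$. For $i\ne j$, equation (5.2) becomes
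$$
R^2+\frac2R\langle y_i,y_j\rangle=R^2-\frac{2R}d .
$$
Thus $\langle y_i,y_j\rangle=-R^2/d$, and the $y_j$ form a centered regular simplex of radius $R\le1/d$, contrary to our assumption. So some admissible $x_j$ has $|x_j|>1$, and Step 1 completes the proof. $\square$

**Proof of Theorem 2.2.** Given $\omega_{d+1}$, take $x$ and $r$ from Theorem 2.1, and write $a=a(r)$ and $b=b(r)$. Note that $b\ge a>0$. By (2.2) there are numbers $u_j$ with
$$
a\le u_j\le|x-y_j|^2,\qquad\sum_ju_j=da+b.
$$
We can write $u_j=(1-\alpha_j)a+\alpha_jb$ with $\alpha_j\ge0$ and $\sum_j\alpha_j=1$. Monotonicity and convexity of $f$ give
$$
P_f(\omega_{d+1},A)\le\sum_jf(|x-y_j|^2)\le\sum_jf(u_j)\le d\,f(a)+f(b)=\Phi_f(r). \tag{5.6}
$$
This proves (2.4). If $\omega_{d+1}$ is not a centered regular simplex of radius at most $1/d$, we can arrange that $u_j<|x-y_j|^2$ for some $j$. The second inequality in (5.6) is then strict whenever $f$ is strictly decreasing.

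It remains to show that, when $f'$ is concave, a centered regular simplex of radius $r\le1/d$ satisfies
$$
P_f(\{rv_1,\dots,rv_{d+1}\},A)=\Phi_f(r). \tag{5.7}
$$
For the sphere this is known (see [NR-13] and [B-22]). We give the standard interpolation argument, which also covers the ball.

The value $\Phi_f(r)$ is attained at $-v_1\in A$, so only a lower bound for the potential at $x\in\mathbb B^d$ is needed. If $r=0$ or $x=0$, then all squared distances are at most $a(r)$, and the bound is clear. Otherwise let $t:=|x|\in(0,1]$, and put
$$
a_t:=t^2+r^2-\frac{2tr}d,\qquad b_t:=(t+r)^2,
$$
so that $0<a_t<b_t$. Let $q$ be the polynomial of degree at most two that agrees with $f$ and $f'$ at $a_t$, and with $f$ at $b_t$. Since $f'$ is concave, the third divided differences of $f$ are nonpositive. Hence
$$
f(u)-q(u)=f[a_t,a_t,b_t,u]\,(u-a_t)^2(u-b_t)\ge0
$$
for $u\in(0,b_t)\setminus\{a_t\}$. By continuity, $f\ge q$ on $[0,b_t]$.

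We have $\sum_jv_j=0$ and $\sum_j\langle x,v_j\rangle^2=(d+1)t^2/d$. Therefore $\sum_jq(|x-rv_j|^2)$ depends only on $t$. Evaluating it at $-tv_1$, we get
$$
\sum_jf(|x-rv_j|^2)\ge d\,f(a_t)+f(b_t)\ge\Phi_f(r).
$$
The last step uses $b_t\le b(r)$ and $a(r)-a_t=(1-t)(1+t-2r/d)\ge0$. This proves (5.7) and the theorem. $\square$

**Proof of Theorem 3.1.** By Theorem 2.2, it suffices to maximize
$$
\Phi(r)=d\,a(r)^{-s/2}+(1+r)^{-s}
$$
on $[0,1/d]$. Substitute $w=(1-dr)/(1+r)$, or equivalently $r=(1-w)/(d+w)$. As $r$ increases from $0$ to $1/d$, the variable $w$ decreases from $1$ to $0$, and
$$
\frac{a(r)}{b(r)}=\chi(w):=1-\frac{2(1-w)(d+w)}{d(d+1)}.
$$
Moreover,
$$
\frac{\Phi'(r)}s=(1-dr)\,a(r)^{-s/2-1}-(1+r)^{-s-1}=(1+r)^{-s-1}\big(w\,\chi(w)^{-s/2-1}-1\big).
$$
So $\Phi'(r)$ has the same sign as $\psi(w):=w^{2/(s+2)}-\chi(w)$.

The function $\psi$ is strictly concave on $[0,1]$, and
$$
\psi(0)=-\frac{d-1}{d+1}<0,\qquad\psi(1)=0,\qquad\psi'(1)=\frac2{s+2}-\frac2d<0.
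$$
It therefore has exactly one zero $w_s$ in $(0,1)$. It is negative on $[0,w_s)$ and positive on $(w_s,1)$. Consequently $\Phi$ is strictly increasing on $[0,r_s]$ and strictly decreasing on $[r_s,1/d]$, which proves the theorem.

Finally, for fixed $w\in(0,1)$ the value $\psi(w)$ increases with $s$. It is negative for $s$ close to $d-2$ and positive for large $s$. This gives the behavior of $r_s$ stated in Remark 2. $\square$
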